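\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\F{\mathbb{F}_p}
\def\G{\Gamma}
\def\La{\Lambda}
\def\SP{\textup{\#P}}
\def\NP{\textup{NP}}
\def\PM{\operatorname{pm}}
\def\SL{\operatorname{SL}}
\def\Id{\mathrm{Id}}
\def\cY{\mathcal{Y}}
\def\bu{\mathbf{u}}
\def\bv{\mathbf{v}}
\def\bx{\mathbf{x}}
\def\bz{\mathbf{z}}
\def\bs{\setminus}
\newcommand{\site}[1]{\langle #1\rangle}
\newcommand{\gadget}[1]{\textup{\textsf{#1}}}

\title{Counting domino tilings of Young diagrams of height two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that counting domino tilings of three-dimensional Young diagrams is
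\SP-complete, already in height two. This confirms a conjecture of Pak and
answers a question of Pak and Yang. We prove the same for convex regions of
height two.
\end{abstract}

\maketitle

\section{Introduction}

Domino tilings of a plane region are counted by a determinant~\cite{Kas}.
In three dimensions, Valiant~\cite{Val2} showed that the counting problem is
\SP-complete. His proof draws an arbitrary graph in the cubic lattice, so the
hard regions are tangles of thin wires. It is natural to ask how simple a region
can be while its tilings remain hard to count.

Pak and Yang~\cite[Thm~1.4]{PY} proved that the problem stays \SP-complete for
\emph{contractible} regions. They attach the wires to a plate whose tiling is
forced, and their regions occupy four layers. They asked whether two layers
suffice~\cite[\S8.8]{PY}. Later, Pak~\cite[\S13.5(2)]{Pak} conjectured much more:
that the problem is \SP-complete for three-dimensional \emph{Young diagrams},
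and even for those of height two. Our main result proves this conjecture in its
stronger form.

\begin{thm}\label{thm:young}
Counting domino tilings of $3$-dimensional Young diagrams of height two is
\SP-complete.
\end{thm}

Young diagrams are contractible, so this also answers the question of Pak and
Yang. The height cannot be lowered, as one layer gives a planar problem. In fact,
the upper layer of our diagrams is a rectangle of width two, and with an upper
layer of width one the problem is polynomial (see~\S\ref{ss:sharp}).

\smallskip

Another strong restriction on the shape is convexity. Call a region
\emph{convex} if it is the set of all lattice points in a convex polytope.

\begin{thm}\label{thm:convex}
Counting domino tilings of convex $3$-dimensional regions of height two is
\SP-complete.
\end{thm}

Both theorems follow from a congruence. Write $\tau(\G)$ for the number of domino
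tilings of a region~$\G$, and $\PM(G)$ for the number of perfect matchings of a
graph~$G$.

\begin{thm}\label{thm:mod}
Given a bipartite graph $G$ and an odd prime $p$, one can construct, in time
polynomial in $p$ and the size of~$G$,
\begin{enumerate}
\item a Young diagram $\La$ of height two with $\tau(\La)\equiv\PM(G)\pmod p$;
\item a convex region $\G$ of height two with $\tau(\G)\equiv\PM(G)\pmod p$.
\end{enumerate}
\end{thm}

In particular, modulo every fixed odd prime these problems are as hard as the
permanent. Modulo a fixed power of two, the permanent can be computed in
polynomial time~\cite{Val1}, and hence so can~$\tau$.

\smallskip

A Young diagram has no holes or crevices in which to lay wires, and the only
freedom is in the boundaries of its two layers. Our proof is therefore algebraic.
We split the region into a $2\times2$ \emph{tube} and a flat \emph{plate}. The
tilings of the plate are counted by minors of a matrix, and we show that modulo~$p$
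this matrix can be made \emph{arbitrary} by placing small steps on the far
boundary of the plate. The tube, which depends only on the size of~$G$, then adds
up these minors with weights that produce~$\PM(G)$.

Section~\ref{s:def} has definitions and two lemmas. We analyze the tube in
Section~\ref{s:tube}, and build the two plates in Sections~\ref{s:young}
and~\ref{s:convex}. The origins of the ideas we use, and the questions that remain,
are discussed in Section~\ref{s:fin}.

\bigskip

\section{Definitions and basic results}\label{s:def}

We write $\N=\{0,1,\ldots\}$, and $[a,b]$ for an interval of integers.
A \emph{region} is a finite subset of~$\Z^3$, whose elements are called
\emph{cubes}. As an input, it is given by the list of its cubes. A \emph{domino}
is a pair of adjacent cubes, and a \emph{tiling} is a partition into dominoes.
\emph{Layer}~$k$ is the plane $z=k$, and a region has \emph{height two} if it lies
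in Layers $0$ and~$1$. A \emph{Young diagram} is a region in $\N^3$ that is closed
under decreasing any coordinate within~$\N$. The corresponding union of unit cubes
is star-shaped, as is its interior, so it is contractible in the sense of~\cite{PY}.

Completeness is with respect to polynomial time Turing reductions. Clearly $\tau$
is in~\SP, and computing $\PM(G)$ for bipartite $G$ is \SP-complete~\cite{Val1}.
If $G$ has $r\ge1$ edges, then $\PM(G)\le 2^r$ is determined by its residues modulo
the first $r$ odd primes, which are $O(r^2)$. Thus the two parts of
Theorem~\ref{thm:mod} imply Theorems~\ref{thm:young} and~\ref{thm:convex}.

\smallskip

We identify Layer~$0$ with $\Z^2$ and call its elements \emph{squares}. The
$x$-axis points right and the $y$-axis up. A square $(x,y)$ is \emph{black} if
$x+y$ is even, and \emph{white} otherwise. The \emph{site} $\site{c,d}$ consists of
the black square $(c+d,c-d)$ and the white square to its right. The sites
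partition~$\Z^2$, and the white square of $\site{c,d}$ is adjacent to its own black
square and to those of
\begin{equation}\label{eq:steps}
\site{c+1,d},\qquad \site{c,d+1},\qquad \site{c+1,d+1}.
\end{equation}
For a finite $R\subset\Z^2$, form an acyclic digraph on the sites meeting~$R$.
There is an arc from $\site{c,d}$ to a site in~\eqref{eq:steps} whenever $R$
contains the white square of the former and the black square of the latter.
A \emph{path in $R$} is a directed path in this digraph. A site is a \emph{source}
if only its white square is in~$R$, and a \emph{sink} if only its black square is.
The following lemma is standard (cf.~\cite{EF}).

\begin{lem}\label{lem:paths}
\textup{(a)} Tilings of $R$ are in bijection with families of vertex-disjoint
paths in $R$ that pair up all the sources with all the sinks.

\textup{(b)} Let $\alpha_1,\ldots,\alpha_k$ be sites, each containing the leftmost
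square of $R$ in its row. Let $\beta_1,\ldots,\beta_k$ be sinks, each containing
the rightmost square of $R$ in its row. Suppose both lists go from bottom to top.
Then the number of families of vertex-disjoint paths that pair up the $\alpha$'s
with the $\beta$'s is the determinant of the matrix whose $(i,j)$ entry counts
paths from $\alpha_j$ to~$\beta_i$.
\end{lem}

\begin{proof}
In a tiling, the dominoes that are not sites are arcs. One such arc leaves each
source, and one enters each sink. Every other site meets either none of them, or
one entering and one leaving. This gives~(a).

For (b), draw each path through the centers of its squares in~$R$, and extend it by
horizontal rays to the left of its start and to the right of its end. Disjoint paths
give disjoint curves, so $\alpha_i$ must be joined to~$\beta_i$. The
Lindstr\"om--Gessel--Viennot lemma~\cite{Lin,GV} states that the determinant counts
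vertex-disjoint families with the sign of the pairing, and all signs here are positive.
\end{proof}

From now on, $p$ is an odd prime. For $W\ge2$ and $a\in[0,W]$, define a linear map
$T_a$ on $\F^W$ by
\begin{equation}\label{eq:T}
(T_a\bv)_i\,=\,\bv_i+2\sum_{l<i}\bv_l-2\sum_{l\le a}\bv_l\,.
\end{equation}
Each step on the boundary of the plate will act by one of these maps.

\begin{lem}\label{lem:gen}
Every $g\in\SL_W(\F)$ is a product of $O(p^2W^4)$ of the maps $T_0,\ldots,T_W$.
Such a product can be found in time polynomial in $p$ and~$W$.
\end{lem}

\begin{proof}
The matrix $T_a$ is block diagonal. The block on $[1,a]$ is upper triangular with
diagonal~$-1$, and the block on $[a+1,W]$ is lower triangular with diagonal~$1$.
Thus $T_a^2$ is unipotent, and $T_a^{2\pi}=\Id$, where $\pi<pW$ is the least power
of $p$ with $\pi\ge W$. Hence each power of $T_a$, positive or negative, is a product
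of length $O(pW)$.

Let $\bz=(1,-1,1,\ldots)$ and $\mathbf 1=(1,1,\ldots)$, and let $\varepsilon_i$ be
the coordinate functionals. By~\eqref{eq:T}, we have $T_a\bz=(-1)^a\mathbf 1$ and
$T_{a+2}=T_a-2\cdot\mathbf 1\otimes(\varepsilon_{a+1}+\varepsilon_{a+2})$. Therefore
\[
T_a^{-1}T_{a+2}\,=\,\Id-2(-1)^a\,\bz\otimes(\varepsilon_{a+1}+\varepsilon_{a+2})
\qquad\text{for } 0\le a\le W-2.
\]
These $W-1$ functionals form a basis of the space of $\psi$ with $\psi(\bz)=0$. On
that space, the map $\psi\mapsto\Id+\bz\otimes\psi$ takes sums to products. So every
such $\Id+\bz\otimes\psi$ is a product of length $O(p^2W^2)$.

The matrix $T_0-\Id$ is strictly lower triangular with $2$'s just below the diagonal,
so the vectors $T_0^j\bz$ with $0\le j<W$ form a basis. Each elementary transvection
in this basis is the conjugate of some $\Id+\bz\otimes\psi$ by a power of~$T_0$.
Gaussian elimination writes $g$ as a product of $O(W^2)$ elementary transvections.
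\end{proof}

\bigskip

\section{Encoding a graph in a tube}\label{s:tube}

For $h\ge1$, let $B=\{0,1\}\times[0,2h]\subset\Z^2$, and call $B\times\{0,1\}$ the
\emph{tube}. Its \emph{level} $y$ consists of the four cubes with second
coordinate~$y$. For a binary word $w=w_0\cdots w_{2h}$, let $\Phi(w)$ be the number
of tilings of the tube after the cubes $(1,y,0)$ with $w_y=1$ are removed.

To a set $I\subseteq[0,2h]$ we associate the word $w(I)$ whose ones are at the even
$y\in I$ and at the odd $y\notin I$. For a matrix~$X$, we write $X_I$ for the
submatrix with columns in~$I$, in increasing order.

\begin{prop}\label{prop:tube}
Given a bipartite graph $G$ and an odd prime~$p$, one can construct in polynomial
time an integer $h$ and a matrix $X$ over~$\F$, with $h$ rows and with columns
indexed by $[0,2h]$, such that
\begin{equation}\label{eq:tube}
\sum_{|I|=h}\Phi(w(I))\,\det X_I\,=\,\PM(G)\quad\text{in }\F.
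\end{equation}
\end{prop}

\subsection{Reduction construction}
Let $G$ have parts $A,A'$ and $r\ge1$ edges. We may assume that $|A|=|A'|$ and that
no vertex is isolated, since otherwise $X=0$ will do. Put $h=9r-1$, and consider
the following \emph{pattern} of length $2h+1$:
\[
101\ \ \gadget{E}\ \gadget{S}\ \gadget{E}\ \cdots\ \gadget{S}\ \gadget{E}\ \ 101,
\qquad\text{where}\quad
\gadget{E}=1{*}1{*}1{*}1{*}1{*}1,\quad \gadget{S}=1010101.
\]
There are $r$ copies of the \emph{edge gadget}~\gadget{E}, one for each edge of~$G$,
and $r-1$ \emph{separators}~\gadget{S}. A word \emph{fits} the pattern if it is
obtained by replacing stars with zeros and ones.

Let $I_0$ be the set of the $7r-1$ levels outside the edge gadgets. Each \gadget{E}
begins at an odd level, and each of the other blocks at an even level. Hence $w(I)$
fits the pattern if and only if $I$ is the union of $I_0$ and a set of stars, and
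these are then the stars replaced with ones.

Define $\omega=\sum_{i<j}\omega_{ij}\,e_i\wedge e_j\in\bigwedge^2\F^5$ by
\begin{equation}\label{eq:omega}
\omega_{12}=\omega_{15}=\omega_{45}=16,\qquad
\omega_{13}=\omega_{14}=\omega_{25}=\omega_{35}=60,\qquad
\omega_{23}=\omega_{24}=\omega_{34}=224.
\end{equation}
Two of its Pfaffians are
\[
\omega_{12}\omega_{34}-\omega_{13}\omega_{24}+\omega_{14}\omega_{23}=2^9\cdot7,
\qquad
\omega_{12}\omega_{45}-\omega_{14}\omega_{25}+\omega_{15}\omega_{24}=2^4\cdot15.
\]
No odd prime divides both, so $\omega$ has rank four. Thus we can compute a basis
$f_1,\ldots,f_5$ of $\F^5$ in which $\omega=f_1\wedge f_2+f_3\wedge f_4$.

Now consider the $r$-dimensional space
\[
U\,=\,\F^{A}\,\oplus\,\bigoplus_{b\in A'}\F^{\,\deg b-1}.
\]
For an edge $e$, let $\bu_e\in\F^A$ be the basis vector of its endpoint in~$A$. For
each $b\in A'$, assign to the edges $e$ at $b$ the following vectors $\bu'_e$: the
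$\deg b-1$ basis vectors in the summand of~$b$, and their sum. Let $\bar U$ be a
second copy of~$U$, and put
\[
\Omega_e\,=\,\bu_e\wedge\bar\bu_e+\bu'_e\wedge\bar\bu'_e\,.
\]
Take a linear map $\F^5\to U\oplus\bar U$ sending $f_1,\ldots,f_4$ to
$\bu_e,\bar\bu_e,\bu'_e,\bar\bu'_e$. The images $\bx_{e,1},\ldots,\bx_{e,5}$ of the
standard basis satisfy
\begin{equation}\label{eq:Omega}
\sum_{i<j}\omega_{ij}\,\bx_{e,i}\wedge\bx_{e,j}\,=\,\Omega_e\,.
\end{equation}

The columns of $X$ lie in $U\oplus\bar U\oplus\F^{I_0}$, which has dimension~$h$.
At the five stars of the gadget of~$e$, the columns are $\bx_{e,1},\ldots,\bx_{e,5}$.
At $y\in I_0$, the column is the corresponding basis vector of $\F^{I_0}$. All other
columns are zero. One row of $X$ will be rescaled at the end of the proof.

\subsection{Proof of correctness}

\begin{lem}\label{lem:Phi}
Suppose $w$ fits the pattern. Then $\Phi(w)=0$ unless exactly two stars in each edge
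gadget are replaced with ones. If these are stars number $i_e<j_e$ in the gadget
of~$e$, then
\[
\Phi(w)\,=\,4\cdot16^{r-1}\prod_e\omega_{i_ej_e}\,.
\]
\end{lem}

\begin{proof}
Number the positions in a level cyclically by $1,2,3,4$, where $1$ is the position
of $(1,y,0)$. Given a tiling, the \emph{state} between two consecutive levels is the
set $S$ of positions at which a domino joins them. The states at the two ends of the
tube are empty. Put
\[
\phi(S)=|S\cap\{1,3\}|-|S\cap\{2,4\}|.
\]
A domino within a level covers one odd and one even position. Hence the states $S,S'$
on the two sides of level $y$ satisfy $\phi(S)+\phi(S')=-w_y$.

Taking alternating sums, we see that the values of $\phi$ at the two ends of a block
add up to $-2$ for~$101$, to $-4$ for~\gadget{S}, and to $k-6$ for a copy of
\gadget{E} in which $k$ stars are ones. Now $\phi\ge-2$, with equality only for
$\{2,4\}$. So the state between any two blocks is $\{2,4\}$, and $k=2$ in every edge
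gadget. It remains to count the tilings block by block.

The word $w$ has no two consecutive zeros, so no state contains~$1$. Let $K_0,K_1$ be
the transfer matrices of a level with letter $0$ and~$1$, indexed by the subsets of
$\{2,3,4\}$. The $(S,S')$ entry counts the tilings of what remains of the level
without $S\cup S'$, and is zero if $S$ meets~$S'$. Both matrices are symmetric.
On the formal sums
\[
\mathsf a=\{3\},\quad \mathsf b=\{2\}+\{4\},\quad \mathsf c=\{2,3\}+\{3,4\},\quad
\mathsf d=\{2,4\},\quad \mathsf e=\varnothing,\quad \mathsf f=\{2,3,4\},
\]
they act as follows:
\[
\begin{array}{c|cccccc}
 & \mathsf a&\mathsf b&\mathsf c&\mathsf d&\mathsf e&\mathsf f\\ \hline
K_0& \mathsf b&2\mathsf a&2\mathsf e&0&2\mathsf e+\mathsf c&0\\
K_1& \mathsf d&2\mathsf e+\mathsf c&\mathsf b&\mathsf a&\mathsf b+\mathsf f&\mathsf e
\end{array}
\]
We have $K_1K_0K_1\mathsf e=2\mathsf d$, so each of the two blocks $101$ contributes~$2$.

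Every other block has three zeros, which separate four runs of ones of odd length.
Let the two middle runs have lengths $2i+1$ and $2j+1$. Since $K_0K_1^{k}\mathsf d=\mathsf b$
for all odd~$k$, the block contributes
\[
Z_{ij}\,=\,Z_{ji}\,=\,\bigl(K_1^{2i+1}\mathsf b,\ K_0K_1^{2j+1}\mathsf b\bigr),
\]
where the states are orthonormal. The table gives
\[
K_1\mathsf b=2\mathsf e+\mathsf c,\qquad K_1^3\mathsf b=8\mathsf e+3\mathsf c,\qquad
K_1^5\mathsf b=30\mathsf e+11\mathsf c,
\]
as well as $(\mathsf e,K_0\mathsf e)=(\mathsf e,K_0\mathsf c)=2$ and
$(\mathsf c,K_0\mathsf c)=0$. Hence $Z_{00}=16$, $Z_{10}=60$ and $Z_{20}=Z_{11}=224$.

A separator contributes $Z_{00}$. An edge gadget contributes $Z_{00}$ for the pairs of
stars $12,15,45$; \ $Z_{10}$ for $13,14,25,35$; \ $Z_{20}$ for $23,34$; and $Z_{11}$
for~$24$. These are the numbers in~\eqref{eq:omega}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tube}]
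If $\det X_I\ne0$, then $I$ contains $I_0$ and avoids the zero columns, so $w(I)$ fits
the pattern. By Lemma~\ref{lem:Phi}, we may assume that $I$ has two stars in each
edge gadget. Moving the columns in $I_0$ to the end is then an even permutation.
By~\eqref{eq:Omega}, the left side of~\eqref{eq:tube} equals $4\cdot16^{r-1}$ times
the coefficient of the standard volume form of $U\oplus\bar U$ in $\bigwedge_e\Omega_e$.

Expanding the product, we find that this coefficient is
\[
(-1)^{\binom r2}\sum_{M\subseteq E(G)}(\det U_M)^2,
\]
where $U_M$ has columns $\bu_e$ for $e\in M$, and $\bu'_e$ for $e\notin M$. For $U_M$
to be invertible, $M$ must contain exactly one edge at each $a\in A$, and miss exactly
$\deg b-1$ edges at each $b\in A'$. That is, $M$ must be a perfect matching, and in
that case $\det U_M=\pm1$. So the left side of~\eqref{eq:tube} is
$(-1)^{\binom r2}\,4\cdot16^{r-1}\PM(G)$. Dividing one row of $X$ by this nonzero
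constant completes the proof.
\end{proof}

\bigskip

\section{Proof of Theorem~\ref{thm:young} and the first part of Theorem~\ref{thm:mod}}\label{s:young}

\subsection{Reduction construction}\label{ss:young-con}
Take $h$ and $X$ from Proposition~\ref{prop:tube}. Let $\cY=[0,2h+1]$, and append a
zero column to $X$, so that its columns are indexed by~$\cY$. We will build a plate in
which the numbers of paths from the tube to the sinks are congruent to the entries
of~$X$. Put
\[
\ell=3h+3,\qquad W=4h+5.
\]
For $y\in\Z$, the \emph{port} $s_y=\site{c(y),d(y)}$ is the site whose black square is
$(2,y)$ for even~$y$, and $(1,y)$ for odd~$y$. Explicitly,
\[
s_{2j}=\site{j+1,1-j},\qquad s_{2j+1}=\site{j+1,-j}.
\]
Let $\rho=(1+t)/(1-t)$. For $c\ge c(y)$, the number of unrestricted paths with
steps~\eqref{eq:steps} from $s_y$ to $\site{c,d}$ is the coefficient of $t^d$ in
$t^{d(y)}\rho^{\,c-c(y)}/(1-t)$. Accordingly, for a vector $\xi$ over $\F$ indexed by
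$[-2h-3,2h+1]$, we define the Laurent series
\[
F_\xi(t)\,=\,\sum_y\xi_y\,\frac{t^{d(y)}\rho^{\,\ell-c(y)}}{1-t}\,.
\]
For a function $\varphi:\Z\to\F$, write $\nabla\varphi(d)=\varphi(d)-\varphi(d-1)$, and
\[
\bv(\varphi)\,=\,\bigl(\varphi(i)+\varphi(i-1)\bigr)_{1\le i\le W}\,\in\,\F^W.
\]

\begin{lem}\label{lem:init}
There is a function $\varphi_\xi:\Z\to\F$, depending linearly on~$\xi$, such that
$\nabla^W\varphi_\xi=0$ and $\varphi_\xi(d)=[t^d]F_\xi$ for all $d\ge h+2$. The map
$\xi\mapsto\bv(\varphi_\xi)$ is injective, and can be computed in polynomial time.
\end{lem}

\begin{proof}
For $y\in[-2h-3,2h+1]$, we have $|c(y)|\le h+1$ and $-h\le d(y)\le h+2$. Hence
\[
F_\xi\,=\,\frac{t^{-h}(1+t)^{2h+2}\,\Pi_\xi}{(1-t)^{W}},\qquad\text{where}\quad
\Pi_\xi=\sum_y\xi_y\,t^{d(y)+h}(1+t)^{h+1-c(y)}(1-t)^{h+1+c(y)}
\]
is a polynomial of degree at most $W-1$. By partial fractions, $F_\xi$ is the sum of a
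Laurent polynomial with exponents in $[-h,h+1]$ and of $\sum_{i=1}^W\kappa_i(1-t)^{-i}$,
for some $\kappa_i\in\F$. Take
\[
\varphi_\xi(d)=\sum_{i=1}^W\kappa_i\binom{d+i-1}{i-1},
\]
where the binomial coefficients are integer-valued polynomials in~$d$. It remains to
prove injectivity.

Suppose $\xi\ne0$, and put $\eta=t\rho$. By the formulas for the ports,
\[
F_\xi\,=\,\frac{\rho^{\,\ell-1}}{1-t}
\Bigl(t\sum_j\xi_{2j}\,\eta^{-j}+\sum_j\xi_{2j+1}\,\eta^{-j}\Bigr).
\]
The rational function $\eta$ has degree two, so $1$ and $t$ are linearly independent
over $\F(\eta)$. Thus $F_\xi\ne0$. Since $\deg\Pi_\xi<W$, the function $F_\xi$ has a
pole at $t=1$. Let $i\le W$ be its order. The $(i-1)$-st difference of
$\varphi_\xi(d)+\varphi_\xi(d-1)$ is the constant $2\kappa_i\ne0$, so this function
cannot vanish on all of $[1,W]$.
\end{proof}

For $\sigma\in\F^{\cY}$, let $\hat\sigma$ be its antisymmetric extension, given by
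$\hat\sigma_y=\sigma_y$ and $\hat\sigma_{-2-y}=-\sigma_y$ for $y\in\cY$, and
$\hat\sigma_{-1}=0$. Let $C$ be the matrix of the injective map
$\sigma\mapsto\bv(\varphi_{\hat\sigma})$.

Since $W>h+|\cY|$, there is an injective matrix of the same size as $C$ whose first
$h$ rows are the rows of $X$ in reverse order: put an identity matrix in the next
$|\cY|$ rows. Since $|\cY|<W$, this matrix equals $gC$ for some $g\in\SL_W(\F)$.
Use Lemma~\ref{lem:gen} to write
\[
g\,=\,T_{a_m}\cdots T_{a_2}T_{a_1}.
\]
Let $q$ be the least power of $p$ greater than $W+m$, and put
\[
n_j=jq+a_j\quad(1\le j\le m),\qquad n=(m+1)q,\qquad
\gamma(d)=\#\{j: n_j<d\}.
\]
Note that $h+2<n_1<\cdots<n_m<n$. Finally, let $Q$ be the least power of $p$ greater
than $n+2h$, and put $L=\ell+Q$.

Define $\lambda\subset\N^2$ to be the union of the following three sets:
\begin{enumerate}
\item[(i)] the squares with $x\ge0$ in the sites $\site{c,d}$ such that
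$-h\le d\le c\le L+\gamma(d)$;
\item[(ii)] the black squares of the sites $s'_i=\site{L+m+1,\,n+i}$, for $1\le i\le h$;
\item[(iii)] the \emph{corner} $\Delta=\{(x,y): x\ge0,\ y-x>2h,\ x+y\le2L\}$.
\end{enumerate}
Thus $\lambda$ is a large staircase whose boundary moves outward by one site just after
each~$n_j$. It contains~$B$. Our region is
\[
\La\,=\,\bigl(\lambda\times\{0\}\bigr)\cup\bigl(B\times\{1\}\bigr).
\]
All the parameters are polynomial in $p$ and~$h$, so $\La$ is constructed in
polynomial time.

\subsection{Proof of correctness}
Call $R=\lambda\bs(B\cup\Delta)$ the \emph{plate}.

\begin{lem}\label{lem:shape}
The region $\La$ is a Young diagram, and $\tau(\La)=\tau(\La\bs\Delta)$.
\end{lem}

\begin{proof}
The left and lower neighbors of the black square of $\site{c,d}$ lie in
$\site{c-1,d-1}$ and $\site{c-1,d}$. Those of the white square lie in $\site{c,d}$ and
$\site{c,d+1}$. The function $\gamma$ is nondecreasing with jumps of size one, and
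$\gamma(d)=m$ for $d\ge n$. Hence the left and lower neighbors in $\N^2$ of a square of
type (i) or~(ii) are of type~(i), except that moving left from a black square with
$d=-h$ leads into~$\Delta$. Moving left or down from $\Delta$ leads into $\Delta$, or into
a site $\site{c,-h}$ with $c\le L$. So $\La$ is a Young diagram.

Each column of $\Delta$ is a union of vertical dominoes with the black square on top.
A black square of $\Delta$ has $y-x\ge2h+2$, so all its neighbors in $\La$ are
in~$\Delta$. Since $\Delta$ has equally many squares of each color, every tiling of $\La$
restricts to a tiling of~$\Delta$. In $\Delta$, the sum of $y$ over the black squares
exceeds the sum over the white squares by $|\Delta|/2$. This forces every domino to be
vertical with the black square on top, so $\Delta$ has exactly one tiling.
\end{proof}

The squares of $R$ adjacent to the tube are $(2,y)$ for $y\in[0,2h]$, and $(1,2h+1)$.
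We call them \emph{terminals}. The terminal in row $y\in\cY$ is the leftmost square of
$R$ in that row, and belongs to the port~$s_y$. The sources of $R$ are the ports of the
white terminals. The sinks are $s'_1,\ldots,s'_h$, and each of them ends its row. From
bottom to top they appear in the order $s'_h,\ldots,s'_1$.

\begin{lem}\label{lem:plate}
The number of paths in $R$ from $s_y$ to $s'_i$ is congruent modulo $p$ to the $(i,y)$
entry of~$gC$.
\end{lem}

\begin{proof}
Fix $\sigma\in\F^{\cY}$. Let $f(c,d)\in\F$ be the sum over $y\in\cY$ of $\sigma_y$ times
the number of paths in $R$ from $s_y$ to $\site{c,d}$. It is zero if that site does not
meet~$R$. We must show that $f(L+m+1,n+i)=(gC\sigma)_i$.

First take $c=L$ and $h+2\le d\le n+h$. Each step~\eqref{eq:steps} increases the
$x$-coordinate of the black square and does not decrease $c$ or~$d$. So the paths in $R$
from $s_y$ to $\site{L,d}$ are exactly the unrestricted paths that avoid row~$-1$.
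Reflection in that row preserves the set of steps and takes $s_y$ to $s_{-2-y}$. By the
reflection principle,
\[
f(L,d)\,=\,[t^d]\,\rho^QF_{\hat\sigma}\,.
\]
Over $\F$ we have $\rho^Q=(1+t^Q)/(1-t^Q)$. Also $F_{\hat\sigma}$ has no terms below
$t^{-h}$, and $d<Q-h$. So the factor $\rho^Q$ may be dropped, and Lemma~\ref{lem:init}
gives
\begin{equation}\label{eq:start}
f(L,d)=\varphi_0(d)\quad\text{for } h+2\le d\le n+h,
\qquad\text{where }\varphi_0=\varphi_{\hat\sigma}.
\end{equation}

For $1\le j\le m$, define $\varphi_j:\Z\to\F$ by
\begin{equation}\label{eq:rec}
\varphi_j(d)-\varphi_j(d-1)=\varphi_{j-1}(d)+\varphi_{j-1}(d-1),\qquad\varphi_j(a_j)=0.
\end{equation}
Since $\nabla\varphi_j=(2-\nabla)\varphi_{j-1}$, we get $\nabla^{W+j}\varphi_j=0$ by
induction. Over $\F$ we have $\nabla^q\varphi(d)=\varphi(d)-\varphi(d-q)$, so every
$\varphi_j$ has period~$q$. In particular, $\varphi_j(n_j)=0$.

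The site $\site{L+j,n_j}$ is not in~$R$, so $f(L+j,n_j)=0$. For $n_j<d\le n+h$, the site
$\site{L+j,d}$ is in~$R$. Splitting the paths according to their last step gives
\[
f(L+j,d)-f(L+j,d-1)\,=\,f(L+j-1,d)+f(L+j-1,d-1).
\]
Comparing with~\eqref{eq:start} and~\eqref{eq:rec}, we conclude by induction that
$f(L+j,d)=\varphi_j(d)$ for $n_j\le d\le n+h$. No arc joins two sinks, and $q$
divides~$n$. Therefore
\[
f(L+m+1,n+i)\,=\,\varphi_m(n+i)+\varphi_m(n+i-1)\,=\,\bv(\varphi_m)_i\,.
\]

Finally, write $\bv=\bv(\varphi_{j-1})$. By~\eqref{eq:rec},
\[
\varphi_j(i)=\sum_{l\le i}\bv_l-\sum_{l\le a_j}\bv_l\qquad\text{for }i\in[0,W].
\]
Adding two consecutive values and comparing with~\eqref{eq:T}, we get
$\bv(\varphi_j)=T_{a_j}\bv(\varphi_{j-1})$. Hence $\bv(\varphi_m)=g\,\bv(\varphi_0)=gC\sigma$.
\end{proof}

\begin{lem}\label{lem:glue}
We have $\tau(\La)\equiv\PM(G)\pmod p$.
\end{lem}

\begin{proof}
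The region $\La\bs\Delta$ is the disjoint union of the tube and the plate. Classify its
tilings by the set $J$ of terminals that share a domino with the tube. Let
$I\subseteq\cY$ be the set of rows whose terminal is either black and in~$J$, or white
and not in~$J$. The map $J\mapsto I$ is a bijection.

Removing a black terminal turns its port into a source. Removing a white terminal
deletes its port, which had no entering arcs. So $R\bs J$ has the same sinks as~$R$, and
its sources are the ports $s_y$ with $y\in I$. The vertex-disjoint families starting at
these ports are the same in $R\bs J$ as in~$R$. By Lemmas~\ref{lem:paths}
and~\ref{lem:plate} and the choice of~$g$, we have $\tau(R\bs J)\equiv\det X_I$ if
$|I|=h$, and $\tau(R\bs J)=0$ otherwise.

If $I\not\subseteq[0,2h]$, then $X_I$ has a zero column. If $I\subseteq[0,2h]$, then the
rest of the tube has $\Phi(w(I))$ tilings, because $(2,y)$ is black exactly for even~$y$.
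By Lemma~\ref{lem:shape}, $\tau(\La)$ is therefore congruent to the left side
of~\eqref{eq:tube}.
\end{proof}

This proves the first part of Theorem~\ref{thm:mod}, and with it Theorem~\ref{thm:young}.

\bigskip

\section{Proof of Theorem~\ref{thm:convex} and the second part of Theorem~\ref{thm:mod}}\label{s:convex}

\subsection{Reduction construction}
We first replace the staircase with a long strip that widens on both sides. We then
stretch the strip until it becomes convex.

Take $h$ and $X$ from Proposition~\ref{prop:tube}. This time let $\cY=[-1,2h+1]$, append
two zero columns to~$X$, and let $\hat\sigma$ be the extension of $\sigma\in\F^{\cY}$ by
zeros. We still have $W>h+|\cY|$. With these changes, define $C$, $g$, $m$, $q$, $n_j$,
$n$ and $\gamma$ as in~\S\ref{ss:young-con}. Let $\lambda'\subset\Z^2$ consist of the
squares with $x\ge0$ in the sites $\site{c,d}$ such that
\[
-h\le d\le n+h,\qquad -\gamma(d)\le c\le\ell+\gamma(d),
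\]
together with the black squares of the sites $s'_i=\site{\ell+m+1,\,n+i}$, for $1\le i\le h$.

We now use the coordinates $u=x+y$ and $v=x-y$. In these coordinates, the site
$\site{c,d}$ consists of the squares $(2c,2d)$ and $(2c+1,2d+1)$. Let $\iota(u)$ be the
distance from $u$ to $[0,2\ell+1]$. For a nondecreasing sequence
$\theta=(\theta_0,\ldots,\theta_{2m+2})$ of odd integers, put
\[
\lambda(\theta)=\bigl\{(x,y)\in\Z^2:\ x\ge0,\ \ -2m\le u\le2\ell+2m+2,\ \
\theta_{\iota(u)}<v\le\theta_{2m+2}\bigr\},
\]
and let $\G(\theta)=(\lambda(\theta)\times\{0\})\cup(B\times\{1\})$. Then
$\lambda'=\lambda(\theta)$ for the \emph{initial} sequence
\[
\theta_0=-2h-1,\qquad \theta_{2j-1}=\theta_{2j}=2n_j+1\ \ (1\le j\le m),\qquad
\theta_{2m+1}=2n+1,\qquad\theta_{2m+2}=2n+2h+1.
\]

Let $q'$ be the least power of $p$ greater than $(\ell+2m+1)^2$. For $i\in[0,2m]$, a
\emph{stretch at $i$} adds $2q'$ to each of $\theta_{i+1},\ldots,\theta_{2m+2}$. It
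increases the gap $\theta_{i+1}-\theta_i$ and preserves all the other gaps. Start with the
initial sequence. For $i=1,\ldots,2m$ in turn, stretch at $i$ until
$\theta_{i+1}-\theta_i\ge\theta_i-\theta_{i-1}$. Let $\G=\G(\theta)$ for the final sequence.
Each final gap exceeds the largest initial gap by at most $4mq'$, so this takes
polynomial time.

\subsection{Proof of correctness}

\begin{lem}
The region $\G$ is convex.
\end{lem}

\begin{proof}
The final sequence $\theta_0,\ldots,\theta_{2m+1}$ is increasing and convex, and $\iota$ is
convex. So $u\mapsto\theta_{\iota(u)}$ extends to a convex piecewise linear function
$\bar\theta$. Writing the strict inequality as $\bar\theta(u)+1\le v$, we see that
$\lambda(\theta)$ is the set of lattice points in a convex polygon. The same is true
of~$B$. The convex hull of $\G$ meets Layers $0$ and $1$ in the convex hulls of these two
sets, and it meets no other layer.
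\end{proof}

\begin{lem}
For the initial sequence, $\tau(\G(\theta))\equiv\PM(G)\pmod p$.
\end{lem}

\begin{proof}
Take the plate to be $R=\lambda'\bs B$. Since $\gamma(d)\ge1$ implies $d>q\gamma(d)$, the
sites of $\lambda'$ with $c<0$ lie in the half-plane $x>2$. So the only squares of $R$ with
$x\le1$ are the black squares $(1,-1)$ and $(1,2h+1)$. The terminals are these two and the
squares $(2,y)$ with $y\in[0,2h]$. As before, the terminal in row $y\in\cY$ is leftmost in
its row and belongs to~$s_y$, the sources are the ports of the white terminals, and the
sinks $s'_i$ end their rows.

All ports $s_y$ with $y\in\cY$ have $c\ge0$ and $d\ge-h$. Hence for $d\le n+h$, every
unrestricted path from $s_y$ to $\site{\ell,d}$ is a path in~$R$. This gives
\eqref{eq:start} directly, with $L=\ell$ and without reflection. The rest of the proof of
Lemma~\ref{lem:plate} applies unchanged, and so does the proof of Lemma~\ref{lem:glue},
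with no corner to remove.
\end{proof}

\begin{lem}
None of the stretches changes $\tau(\G(\theta))$ modulo~$p$.
\end{lem}

\begin{proof}
Consider a stretch at~$i$. Put $V=\theta_{i+1}$ and $H=[-i,\,2\ell+1+i]$. Since $V>2q>2m$,
the tube lies in the part $v\le V$, and the condition $x\ge0$ is automatic in the part
$v>V$. Every square of $\lambda(\theta)$ on the diagonal $v=V$ has $u\in H$. The stretch
leaves the first part in place, translates the second part by $2q'$ in the direction
of~$v$, and inserts between them all the squares with $u\in H$ and $V<v\le V+2q'$.

Let $S,S'$ range over sets of odd integers in~$H$. We regard them as sets of squares on a
diagonal with odd~$v$. Let $\alpha(S)$ count the tilings of the first part with the squares
$S$ removed from the diagonal~$V$. Let $\beta(S)$ count the tilings of the second part with
these squares added. Let $M(S,S')$ count the tilings of the region formed by $S$ on the
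diagonal~$V$, by all squares with $u\in H$ on the diagonal $V+1$, and by the squares with
$u\in H\bs S'$ on the diagonal $V+2$. The numbers of tilings before and after the stretch are
\[
\sum_S\alpha(S)\,\beta(S)\qquad\text{and}\qquad\sum_{S,S'}\alpha(S)\,M^{q'}(S,S')\,\beta(S').
\]
It suffices to show that $M^{q'}\equiv\Id\pmod p$.

The interval $H$ has $2k$ elements, where $k=\ell+1+i$. Applying the lattice symmetry
$u\mapsto-u$ if necessary, we may assume that its left endpoint is even. Then the squares
with $u\in H$ on the diagonals $V+1$ and $V+2$ form $k$ whole sites. By
Lemma~\ref{lem:paths}(a), $M(S,S')$ counts families of disjoint paths from the sites of $S$
to the sites of~$S'$. The coordinate $c$ never decreases along a path. So $M(S,S)=1$, and if
$M(S,S')\ne0$ with $S'\ne S$, then $S'$ has the same size as $S$ and a larger sum of
$c$-coordinates. Among sets of a given size, this sum takes at most $k^2<q'$ values. Hence
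$(M-\Id)^{q'}=0$, and modulo $p$ this reads $M^{q'}\equiv\Id$.
\end{proof}

The three lemmas prove the second part of Theorem~\ref{thm:mod}, and with it
Theorem~\ref{thm:convex}.

\bigskip

\section{Final remarks and open problems}\label{s:fin}

\subsection{}\label{ss:sharp}
Suppose a Young diagram, of any height, does not contain the cube $(1,1,1)$. Then its
adjacency graph is drawn on the boundary of the positive octant. It is thus planar, and the
tilings can be counted in polynomial time by Kasteleyn's theorem~\cite{Kas}. In our diagrams,
the cubes that lie off the three coordinate planes form the single row
$\{(1,y,1):1\le y\le2h\}$. So one such row is both necessary and sufficient for hardness,
unless \SP{} functions can be computed in polynomial time.

\subsection{}
The division of the region into a flat plate and a small part in other layers comes
from~\cite{PY}. There the tiling of the plate is forced, and the graph is drawn on top of it.
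Here the plate has many tilings, and it carries all the information about the graph.

Proving \SP-hardness one prime at a time is a familiar method. Brightwell and
Winkler~\cite{BW} used it for linear extensions. Dittmer and Pak~\cite{DP} used gadgets that
work only modulo $p$ to handle restricted classes of posets, and that is the closest precedent
for our approach.

The hardness of exterior products of $2$-forms of rank four, which underlies
Section~\ref{s:tube}, is due to Ivanov~\cite{Iva}. It also follows from the work of
Gurvits~\cite{Gur} on mixed discriminants. We included a direct reduction from~$\PM(G)$ to keep
the proof self-contained. The idea of steering a uniform free fermion system from its boundary
appears in quantum control, see~\cite{B+}.

\subsection{}
Pak and Yang also proved that tileability by $2\times2\times1$ \emph{slabs} is \NP-complete for
contractible regions~\cite[Thm~1.2]{PY}. In height two, this problem is polynomial. Indeed,
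encode the two layers by Laurent polynomials $A_0,A_1$ in $x$ and~$y$, and let $f_0,f_1$ record
the lower left corners of the horizontal slabs in each layer. Then
\[
A_0-A_1=(1+x)(1+y)(f_0-f_1).
\]
Two stacked horizontal slabs can be replaced with two vertical ones, so we may assume that $f_0$
and $f_1$ have disjoint supports. They are then determined by the region, and placing the vertical
slabs is a domino problem in the plane. We do not know the complexity of slab tilings of general
Young diagrams.

\subsection{}
Two natural restrictions are not covered by our theorems. First, the diagrams in
Section~\ref{s:young} are not convex, and the regions in Section~\ref{s:convex} are not Young
diagrams. We expect the problem to remain \SP-complete when both conditions are imposed at once.

Second, our two layers are very different from each other. What is the complexity of counting
domino tilings of a cylinder $D\times\{0,1\}$, where $D$ is a plane Young diagram, or just a simply
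connected region? Cylinders are among the best studied regions in three dimensions, see the
survey~\cite{KS}. Our method does not apply to them, since it needs a large part of the region to
be a single layer.

\bigskip

\end{document}
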